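# Local Relaxation of Fixed-Node Monte Carlo for Lattice Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nodal relaxation recovers the exact ground state from a fixed-node calculation, at a cost that grows exponentially with the number of sites $N$. We replace it by a procedure in which no walker carries a sign: the observable is averaged over time in a finite region, and its median is taken instead of its mean. For a gapped system in $d$ dimensions, at any coupling, this gives a local ground-state expectation value to accuracy $\epsilon$ in $\exp O(\ln^d(1/\epsilon))$ operations per walker, independent of $N$. The walkers need only reproduce the ground state in that region to a constant accuracy. The total energy follows in quasi-polynomial time from any trial function of fidelity above one half and, if the ground state is short-range entangled, from any trial function of inverse-polynomial overlap.

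## I. Introduction

Fixed-Node Monte Carlo (FNMC) for lattice fermions [1] avoids the sign problem at the price of a bias. Ten Haaf and van Leeuwen [2] removed this bias by *nodal relaxation*, following Ceperley and Alder [3]. The fixed-node walkers are propagated with the true Hamiltonian, in the hope that the energy converges before the signal is lost. The average sign decays at an extensive rate, so the cost is exponential in $N$. Moreover, for operators that do not commute with the Hamiltonian, the mixed estimate stays biased.

Later schemes, such as stochastic reconfiguration [4] and iteration of the fixed-node map [5], come with no bound on the cost of reaching the exact result. Such bounds have been sought under the name of the *guided local Hamiltonian problem*, in which a trial function can be evaluated and sampled.

The algorithms of Refs. [6,7] are efficient for an error proportional to $\|\mathcal H\|$. A polynomial filter that resolves a gap $\Delta$ needs a degree of order $\sqrt{N/\Delta}$, and evaluating it directly is exponential in that degree. Zhang, Wu and Yuan [8] reach constant absolute accuracy for gapped systems, with a shallow-circuit trial state of fidelity one half. Their cost is exponential in a power of $1/\epsilon$, and they ask what is possible at inverse-polynomial overlap. The method of Ref. [9] requires a ground state of small $\ell_1$ norm. Without a lower bound on the gap, the problem is BQP-complete even at fidelity close to one [10].

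Here we show that on a gapped lattice the bias can be removed locally. To our knowledge, this gives the first quasi-polynomial bounds at inverse-polynomial accuracy for general trial functions. No weak-coupling assumption or adiabatic path is used.

Several ingredients are known. The time average is Hastings' filter [11]. That the ground state is nearly an eigenvector of a filtered local operator was used for tensor networks in Ref. [12], and by Chen and King [13] to measure an exact ground state on a quantum computer. Our step is to apply such an operator to a *wrong* state, whose median still gives the right eigenvalue. Related aims are pursued by zero-variance estimators [14] and by purification methods [15]. For small overlaps we adapt the conditioning argument of Ref. [16] and the reconstruction scheme of Ref. [17].

Section II collects the basic formulas, and Section III presents the method. Section IV gives applications, together with examples showing that the error bound is essentially optimal for local procedures. We close with a discussion of the limitations.

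## II. Basic formulas

### A. Fixed-node walkers

Consider a box of $N$ sites in $\mathbb Z^d$, open or periodic, with a fixed number of fermion modes per site. Distances are taken in the maximum norm. The Hamiltonian is real and of the form

$$
\mathcal H=\sum_i u_i+\sum_b h_b . \tag{1}
$$

The $u_i$ are bounded on-site terms. Each $h_b$ acts on a set $b$ of diameter at most one, with $\|h_b\|\le J$, and each $b$ meets at most $z$ of these sets, itself included. Any finite range is reduced to this case by grouping sites. All terms and observables are even in the fermion operators.

If the terms conserve particle numbers, we work in one sector. An observable is then replaced by its number-conserving part, which has the same expectation value and no larger norm or support. The ground state $\Psi_0$ in the sector is nondegenerate, with energy $E_0$. We write $\Delta$ for a known lower bound on the gap in that sector. States are normalized unless stated otherwise.

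Let $\Psi_T$ be a real trial function with energy $E_T$. The effective Hamiltonian of Ref. [1] has a ground state $\Psi_{\rm eff}$ with the signs of $\Psi_T$, and its energy $E_{\rm FN}$ obeys

$$
\langle\Psi_{\rm eff}|\mathcal H|\Psi_{\rm eff}\rangle\le E_{\rm FN}\le E_T . \tag{2}
$$

When using $\Psi_{\rm eff}$, we assume as usual that neither function has zeros.

The walkers are configurations $R$ distributed as $p(R)\propto\Psi_T(R)\Phi(R)$. Here $\Phi=\Psi_{\rm eff}$ after a fixed-node run, and $\Phi=\Psi_T$ for variational walkers. They give the mixed estimate

$$
\omega(X)=\operatorname{Re}\frac{\langle\Psi_T|X|\Phi\rangle}{\langle\Psi_T|\Phi\rangle}
=\sum_R p(R)\operatorname{Re}\frac{\langle\Psi_T|X|R\rangle}{\langle\Psi_T|R\rangle}. \tag{3}
$$

Independent walkers are the input of our method, as in Refs. [6,7]. The cost counts walkers, evaluations of $\Psi_T$ and arithmetic operations.

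Suppose that $X$ is Hermitian, acts in a region $B$, and has $\|X\|\le1$. One sample in (3) then takes $e^{O(|B|)}$ operations. Put $f=\Phi/\Psi_T$, and let $K$ be the largest ratio $f(R)/f(R')$ between configurations that agree outside $B$. The second moment of a sample is at most

$$
\frac{\sum_R f(R)\,|(X\Psi_T)(R)|^2}{\sum_R f(R)\,\Psi_T(R)^2}\le K . \tag{4}
$$

Indeed, for each fixed configuration outside $B$, the sum of $|X\Psi_T|^2$ is at most that of $\Psi_T^2$. For variational walkers $K=1$. By taking the median of group averages, we obtain $\omega(X)$ to accuracy $a$, with failure probability $\delta$, from $O(Ka^{-2}\ln(2/\delta))$ walkers.

### B. Time-averaged observables

Let $O$ be Hermitian, with $\|O\|\le1$ and support $S$. We want $o=\langle\Psi_0|O|\Psi_0\rangle$. Let $B$ contain the sites within distance $\ell$ of $S$, and let $\mathcal H_B$ be the sum of the terms inside $B$. With $O(t)=e^{it\mathcal H_B}Oe^{-it\mathcal H_B}$, the Lieb–Robinson bound [18] reads

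$$
\|e^{it\mathcal H}Oe^{-it\mathcal H}-O(t)\|\le |S|\,e^{v|t|-\ell},\qquad v=2ezJ . \tag{5}
$$

We recall its derivation for $t>0$. Let $c_X(t)$ be the supremum of $\|[A,O(t)]\|$ over even operators $A$ of unit norm on a set $X$. Split $\mathcal H_B=\mathcal H'+V$, where $V$ contains the $h_b$ that meet $X$. The evolution $A(t')$ under $\mathcal H'$ stays in $X$. By the Jacobi identity, $g(t')=[A(t'-t),O(t')]$ satisfies

$$
\dot g=i[\mathcal H',g]+i\big[A(t'-t),[V,O(t')]\big].
$$

The first term preserves the norm, so

$$
c_X(t)\le c_X(0)+2J\sum_{b\cap X\ne\emptyset}\int_0^t c_b(t')\,dt' .
$$

Here $c_X(0)\le2$, and $c_X(0)=0$ unless $X$ meets $S$.

Duhamel's formula bounds the left side of (5) by $J\sum_b\int_0^tc_b$, summed over the sets $b$ that cross the boundary of $B$. Iteration gives $\sum_n(2Jt)^n/n!$ times the number of chains of $n$ overlapping sets that lead from $S$ out of $B$. This number is zero for $n\le\ell$ and at most $|S|z^n$ otherwise. Finally, $\sum_{n>\ell}x^n/n!\le e^{ex-\ell}$, which gives (5).

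Now choose an energy $\Gamma>0$, and put

$$
T=\frac{\ell}{v+\Gamma/2},\qquad s^2=\frac T\Gamma,\qquad \kappa=\frac{\Gamma}{2v+\Gamma},
$$

so that $\Gamma T/2=\ell-vT=\kappa\ell$. Let $\widetilde O$ be the average of $O(t)$ over a centered Gaussian in $t$ of variance $s^2$. In the eigenbasis of $\mathcal H_B$, with energies $e_j$,

$$
\widetilde O_{jj'}=O_{jj'}\,e^{-s^2(e_j-e_{j'})^2/2}. \tag{6}
$$

This operator is Hermitian, has norm at most one, and is found in $e^{O(|B|)}$ operations.

Let $W(\Gamma)$ be the norm of the component of $(O-o)\Psi_0$ with excitation energies below $\Gamma$. Then

$$
\|(\widetilde O-o)\Psi_0\|\le r\equiv W(\Gamma)+(|S|+3)e^{-\kappa\ell}. \tag{7}
$$

To see this, first take the average with $\mathcal H$ in place of $\mathcal H_B$. The vector in (7) becomes $e^{-s^2(\mathcal H-E_0)^2/2}(O-o)\Psi_0$, of norm at most $W(\Gamma)+e^{-\kappa\ell}$. Returning to $\mathcal H_B$ costs at most $|S|e^{-\kappa\ell}$ from the times $|t|\le T$, by (5). The remaining times have probability at most $e^{-T^2/2s^2}=e^{-\kappa\ell}$ and cost at most twice that.

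For a gapped system we always take $\Gamma=\Delta$, so that $W=0$.

Let $P_x$ project on the eigenvalues of $\widetilde O$ that do not exceed $x$. For any $\eta>0$, Eq. (7) implies

$$
\begin{aligned}
\|P_x\Psi_0\|&\le r/\eta &&(x\le o-\eta),\\
\|(1-P_x)\Psi_0\|&\le r/\eta &&(x\ge o+\eta).
\end{aligned} \tag{8}
$$

## III. Extension of the FNMC formalism

### A. The median

In the ground state, $\widetilde O$ has a sharp peak at $o$. An error in the wave function moves weight out of the peak, which shifts the mean. It leaves the median in place as long as more than half of the weight remains.

For $0<\mu\le1$, either of the following conditions guarantees this.

**(a)** Every even projector $P$ in $B$ satisfies $|\omega(P)-\langle\Psi_0|P|\Psi_0\rangle|\le(1-\mu)/2$.

**(b)** The fidelities satisfy $\langle\Psi_0|\Psi_T\rangle^2+\langle\Psi_0|\Phi\rangle^2\ge1+\mu$.

Condition (a) is local and allows an overlap that is exponentially small in $N$. For variational walkers it is a bound on the trace distance between reduced density matrices. Condition (b) allows a good fixed-node state to compensate for a poor trial function.

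**Theorem 1.** *Assume (a) or (b), and let $\eta=8r/\mu\le1$. Estimate $\omega(P_x)$ for the multiples $x$ of $\eta$ in $[-3,3]$, and let $x_*$ be the smallest one whose estimate exceeds $1/2$. With $O(K\mu^{-2}\ln(2/\eta\delta))$ walkers, with probability at least $1-\delta$,*

$$
|x_*-o|\le\frac{16}{\mu}\Big[W(\Gamma)+(|S|+3)e^{-\kappa\ell}\Big]. \tag{9}
$$

*For a gapped system and fixed $|S|$, accuracy $\epsilon$ is therefore reached with $\ell=O(\kappa^{-1}\ln(2/\mu\epsilon))$ and $e^{O(\ell^d)}$ operations per walker.*

*Proof.* We first show that, for an even projector $P$ in $B$,

$$
a\equiv\|P\Psi_0\|\le\frac\mu8\quad\Longrightarrow\quad\omega(P)\le\frac12-\frac\mu4 . \tag{10}
$$

Under (a), this follows from $\omega(P)\le(1-\mu)/2+\mu^2/64$.

Under (b), write $\Psi_T=c_1\Psi_0+s_1\chi_1$ and $\Phi=c_2\Psi_0+s_2\chi_2$, with unit vectors $\chi_j$ orthogonal to $\Psi_0$. Since $\omega$ does not depend on the overall signs, we may take $c_j,s_j\ge0$. Then

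$$
c_1c_2-s_1s_2=\frac{c_1^2+c_2^2-1}{c_1c_2+s_1s_2}\ge\mu ,
$$

and so $\mu\le\langle\Psi_T|\Phi\rangle\le1$.

The reflection $Y=2P-1$ has $\langle\Psi_0|Y|\Psi_0\rangle=-1+2a^2$ and $|\langle\chi_j|Y|\Psi_0\rangle|\le2a$. Using $c_1s_2+c_2s_1\le1$, we find

$$
\operatorname{Re}\langle\Psi_T|Y|\Phi\rangle\le-c_1c_2+s_1s_2+2a^2+2a\le-\mu/2 .
$$

Hence $\omega(Y)\le-\mu/2$, which is (10).

Combining (8) and (10) gives $\omega(P_x)\le1/2-\mu/4$ for $x\le o-\eta$, and $\omega(P_x)\ge1/2+\mu/4$ for $x\ge o+\eta$. By (4) and a union bound over the $O(1/\eta)$ grid points, the stated number of walkers makes every sampling error smaller than $\mu/4$. Then $o-\eta<x_*<o+2\eta$. ∎

The walkers are never propagated across a node, and $O$ need not commute with $\mathcal H$. The number of walkers contains $\ln(1/\epsilon)$ in place of the usual $\epsilon^{-2}$. Finite arithmetic precision is harmless, since an error $r$ in $\widetilde O$ only doubles the bound (7).

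### B. Trial functions with a small overlap

If the peak carries less than half of the weight, the median can be wrong. In that case one of the projectors in (8) removes much of the trial function while leaving the ground state almost intact. We do not know which projector this is, but we can try all of them. From here on we use variational walkers.

**Theorem 2.** *Let the system be gapped, and let $|\langle\Psi_0|\Psi_T\rangle|\ge\gamma$. Take $m$ observables of norm at most one, each supported in a cube of side $L$, and let $0<\epsilon\le1$. One can compute a list of tables of $m$ numbers such that, with probability at least $1-\delta$, one table gives all $m$ ground-state expectation values to accuracy $\epsilon$. The cost is*

$$
\exp\Big\{O\Big(\ln\frac2\gamma\,\big[\ln m+(L+\ell)^d\big]\Big)\Big\}\ln\frac2\delta,
\qquad \ell=O\Big(\kappa^{-1}\ln\frac{2L}{\gamma\epsilon}\Big). \tag{11}
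$$

*Proof.* Put $\eta=\epsilon/2$ and $k=\lceil\log_{3/2}(8/\gamma^2)\rceil$, and choose $\ell$ so that $r/\eta\le\gamma/2k$. Let $\mathcal P$ contain $P_x$ and $1-P_x$ for every observable and every grid point $x$. It has $O(m/\epsilon)$ members.

For every sequence $\Pi_1,\dots,\Pi_j$ from $\mathcal P$ with $0\le j<k$, define the unnormalized vector $\Xi=\Pi_j\cdots\Pi_1\Psi_T$. For each observable, estimate

$$
G(x)=\langle\Xi|P_x-\tfrac12|\Xi\rangle . \tag{12}
$$

Enter in the table the first grid point with a positive estimate, or zero if there is none. The quantity (12) is the expectation in $\Psi_T$ of a Hermitian operator of norm at most $1/2$, supported on at most $k(L+2\ell)^d$ sites. By (4), accuracy better than $\gamma^2/24$ takes $O(\gamma^{-4}\ln(2m/\epsilon\delta))$ walkers. Summing over the sequences gives (11).

It remains to find one sequence whose table is correct. Call $P_x$ *true* if $x\ge o+\eta$, and call $1-P_x$ *true* if $x\le o-\eta$. By (8), a true projector changes $\Psi_0$ by at most $\gamma/2k$.

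Start from $\Xi_0=\Psi_T$. As long as some true $\Pi$ satisfies $\|\Pi\Xi_j\|^2\le\frac23\|\Xi_j\|^2$, put $\Xi_{j+1}=\Pi\Xi_j$. For $j\le k$ we then have

$$
\frac\gamma2\le\gamma-\frac{j\gamma}{2k}\le|\langle\Psi_0|\Xi_j\rangle|\le\|\Xi_j\|\le(2/3)^{j/2}.
$$

This is impossible at $j=k$, so the process stops earlier.

The final vector has $\|\Xi\|^2\ge\gamma^2/4$, and every true projector retains more than two thirds of this weight. Thus $G(x)>\gamma^2/24$ for $x\ge o+\eta$, and $G(x)<-\gamma^2/24$ for $x\le o-\eta$. Every entry of its table is within $2\eta=\epsilon$ of the exact value. ∎

### C. Selecting the ground state

A wrong table need not describe any state, so we cannot simply pick the table of lowest energy. Instead we build an actual state from each table and use the variational principle.

A *circuit of depth $D$* will mean $D\ge1$ layers of even unitaries on disjoint pairs of neighboring sites. Applied to a single configuration, such a circuit gives what is usually called a short-range entangled state.

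**Theorem 3.** *Let the system be gapped, let $|\langle\Psi_0|\Psi_T\rangle|\ge\gamma$, and let $E_0$ be the lowest energy in the whole Fock space, with a chemical potential included if necessary. Suppose that*

$$
\|\Psi_0-U|R_*\rangle\|\le\zeta\equiv\epsilon/(CN^2)
$$

*for some unknown circuit $U$ of depth $D$ and some unknown configuration $R_*$. Here $C$ is a sufficiently large constant, depending on $d$ and the bounds on the terms in (1). Then one can compute a number $E\ge E_0$ that satisfies $E\le E_0+\epsilon$ with probability at least $1-\delta$. The cost is*

$$
\exp\Big\{O\Big(\ln\frac2\gamma\Big[D^{d+1}\ln\frac{ND}{\epsilon}+\Big(\kappa^{-1}\ln\frac{ND}{\gamma\epsilon}\Big)^d\Big]\Big)\Big\}\ln\frac2\delta . \tag{13}
$$

*Proof.* The reconstruction is that of Ref. [17], adapted to fermions.

*Cells.* Along each axis, place walls between lattice planes, at spacings between $w=(4d+4)D+3$ and $2w$. Assign them cyclically to $d+1$ colors. On a periodic axis take their number to be a multiple of $d+1$. An axis shorter than $(d+1)w$ needs no walls.

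The walls of one color cut the lattice into cells of side $O(D)$. The *core* $Q$ of a cell consists of its sites farther than $D$ from its walls.

Each coordinate of a site is within $(2d+2)D+1$ of at most one wall. Since there are $d$ coordinates and $d+1$ colors, every site has its whole neighborhood of radius $(2d+1)D+1$ inside a core of some color.

*Tests.* For each core $Q$, consider the observables

$$
V^\dagger\big(1-|R\rangle\langle R|_Q\big)V . \tag{14}
$$

Here $R$ runs over the configurations of $Q$, and $V$ over a set that approximates every depth-$D$ circuit on the cell to within $\zeta$. In total there are $m=N\exp O(D^{d+1}\ln(D/\zeta))$ tests.

Take for $V$ an approximation to the gates of $U^\dagger$ in the light cone of $Q$, and for $R$ the restriction of $R_*$. This test has a ground-state expectation of at most $4\zeta^2$.

Apply Theorem 2 to the tests, with accuracy $\zeta^2$. In each table, select for every core the pair $(V,R)$ with the smallest entry. For the correct table, all selected tests have expectation at most $6\zeta^2$.

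*A state for every table.* Let $\mathcal R_Q$ be the channel that applies $V$, resets $Q$ to $R$, and applies $V^\dagger$. A mode is reset to empty by the Kraus operators $1-n$ and $c$, and to occupied by $n$ and $c^\dagger$. In the Heisenberg picture, a reset maps an even operator to an even operator that no longer contains this mode, without enlarging its support.

Apply these channels to the vacuum, one color after another. Let $E$ be the energy of the resulting mixed state. Then $E\ge E_0$ for every table.

Follow one term of $\mathcal H$ backwards through the channels. Each color enlarges its support by at most $2D$. By the property of the cores, there is a color at which the support, after conjugation by the circuits $V$, lies inside a single core. The reset then turns the operator into a number. Hence $E$ can be calculated term by term, on $O(D^d)$ sites at a time, and it *does not depend on the input state*.

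*The correct table.* We may therefore evaluate $E$ with the input $\sigma=|\Psi_0\rangle\langle\Psi_0|$. Suppose a selected test has expectation at most $\theta$. Then $V\sigma V^\dagger$ is within $2\sqrt\theta$, in trace norm, of a state that the reset leaves unchanged. It follows that $\|\mathcal R_Q(\sigma)-\sigma\|_1\le4\sqrt\theta$.

There are at most $(d+1)N$ cores, and channels do not increase the trace norm. For the correct table, therefore,

$$
E-E_0\le4\sqrt6\,(d+1)N\,\|\mathcal H\|\,\zeta\le\epsilon .
$$

We return the smallest $E$ over the list. Equation (13) follows from (11). ∎

## IV. Applications

**The total energy.** Reference [2] observed that the fixed-node result must be close enough to the ground state for relaxation to succeed. We can now give a sufficient criterion. A state of energy $E$ has fidelity at least $1-(E-E_0)/\Delta$. By (2), condition (b) holds for fixed-node walkers whenever

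$$
(E_T-E_0)+(E_{\rm FN}-E_0)\le(1-\mu)\Delta . \tag{15}
$$

For variational walkers it holds whenever the fidelity of $\Psi_T$ is at least $(1+\mu)/2$.

Apply Theorem 1 to each of the $O(N)$ terms of $\mathcal H$, with accuracy of order $\epsilon/N$. This gives $E_0$ to accuracy $\epsilon$ at a total cost

$$
K\exp O\Big[\Big(\kappa^{-1}\ln\frac{N}{\mu\epsilon}\Big)^d\Big]\ln\frac2\delta . \tag{16}
$$

For a two-dimensional system with constant gap and constant $\mu$, variational walkers thus give inverse-polynomial accuracy at cost $N^{O(\ln N)}$. The ground state may be topologically ordered, provided it is unique.

For short-range entangled ground states, Theorem 3 extends the quasi-polynomial bound to $\gamma=N^{-O(1)}$ and polylogarithmic $D$. This answers the question of Ref. [8] for that class, with quasi-polynomial in place of polynomial time.

**A finite error per site.** In a large system the overlap is normally exponentially small, and condition (a) is the relevant one. Suppose that the deviation in (a) is at most $\sqrt{\alpha|B|}$, as it is between product states with infidelity $\alpha$ per site. We can then take $\mu=1/2$ and $|B|\le1/(16\alpha)$.

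The ordinary estimate of a local observable has a bias of up to order $\sqrt\alpha$. The error of the median is

$$
O\big(e^{-c\kappa\alpha^{-1/d}}\big),\qquad c=c(d)>0, \tag{17}
$$

for every $N$.

**Gapless systems.** Theorem 1 does not require a gap. Suppose that $W(\Gamma)=O(\Gamma^p)$ uniformly in $N$. Choosing $\Gamma=3pv\,\ell^{-1}\ln\ell$ gives an error $O[(\ell^{-1}\ln\ell)^p]$ at fixed $\mu$.

**Optimality of the rate.** Take spinless fermions on a chain with sites $0,\dots,2n$. Let the hopping amplitudes be $\lambda J,J,\lambda J,J,\dots$, with $1/2\le\lambda<1$, and put $\Delta=(1-\lambda)J/2$.

There is one zero mode, with amplitudes $\psi_{2j}=c(-\lambda)^j$ on the even sites, where $c^2\ge1-\lambda^2$. The other levels form $n$ pairs $\pm e_j$. The $e_j$ are the singular values of a bidiagonal matrix with entries $J$ and $\lambda J$, so $e_j\ge2\Delta$.

Add an isolated site, arbitrarily far away, with potential $\pm\Delta$, and take $n+1$ particles. Both Hamiltonians have gap $\Delta$. Their ground states $\Psi_\pm$ fill the negative levels of the chain. The last particle occupies the zero mode in $\Psi_+$ and the distant site in $\Psi_-$.

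Let $O$ be the occupation of site $2n$. Its two expectation values differ by $c^2\lambda^{2n}$. The weight of the zero mode in $B$ is at most $\lambda^{2n-\ell}$. Choose the smallest $n$ for which this bound is at most $1/32$.

The zero mode is filled by the unitary $\xi=\sum_i\psi_i(c_i+c_i^\dagger)$. Restricting $\psi$ to the outside of $B$ and normalizing it changes $\xi$ by at most $\sqrt{2/32}=1/4$. The restricted unitary commutes with all even operators in $B$. Thus the single trial function $\Psi_-$ satisfies (a), with $\mu=1/2$, for both Hamiltonians.

A procedure that does not read the distant potential cannot distinguish the two cases, even if it knows everything else. Since $\lambda^{2n}\ge\lambda^{\ell+2}/32$ and $\lambda\ge e^{-4\Delta/J}$, its error in one of them is at least

$$
\frac{\Delta}{128J}\,e^{-4\Delta\ell/J}. \tag{18}
$$

Here $\kappa$ is of order $\Delta/J$. For such procedures, the exponent in (9) is therefore optimal up to a constant factor.

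**Optimality of the threshold.** In the same example take $n=0$ and $\Psi_T=(\Psi_++\Psi_-)/\sqrt2$. For variational walkers, both (a) and (b) hold with $\mu=0$, for both Hamiltonians. The two values of $o$ are 0 and 1. So the threshold of one half cannot be relaxed for these procedures.

## V. Discussion and outlook

Nodal relaxation tries to correct the wave function everywhere at once, and the sign problem grows with the volume that is corrected. A local expectation value needs much less. The Hamiltonian near the observable supplies a set of possible values, and the walkers only have to decide among them. This removes the fixed-node bias and the bias of the mixed estimate together.

The results have clear limits. The exponential accuracy requires a gap. For the Hubbard model on the square lattice, which is expected to be gapless, only the bound in terms of $W(\Gamma)$ applies. We have taken independent walkers as given and have not bounded their equilibration time. For fixed-node walkers the ratio $K$ remains a parameter, whereas for variational walkers it equals one.

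The result of Theorem 1 is not a variational bound, and it does not reveal whether (a) or (b) was satisfied. The result of Theorem 3 is an upper bound on the Fock-space ground-state energy even when its other hypotheses fail.

We have performed no simulations. The rigorous velocity $v$ does not depend on the on-site interaction, but it is large, and the regions that our bounds prescribe are too big to diagonalize in practice. The proof of Theorem 1 uses only the actual residual in (7). It would be worthwhile to study how small this residual is on accessible clusters.

The main open case is a ground state that is not short-range entangled, combined with a trial function of small overlap. Theorem 2 still produces a list containing the exact answer there. An efficient test of whether a table comes from a global state would complete the calculation.
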